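\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Forcing repeated degrees by proportional deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
A large graph need not have three vertices of equal degree. Caro, Shapira and Yuster proved, however, that $k$ vertices of equal degree can always be produced by deleting at most $C(k)$ vertices, and that the same holds for graphs with bounded integer edge weights. Their proof passes through a multidimensional zero-sum theorem, which rests on the Steinitz rearrangement lemma. We give a short proof of the full weighted statement from Ramsey's theorem and the pigeonhole principle alone. The idea is to group vertices by their adjacencies to a fixed $k$-set, and to delete from all groups at proportional rates.

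A separate short argument lowers the bound on $C(k)$ from $(8k)^k$ to $(8\sqrt{k})^k$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. For a set $X$ of vertices, $G-X$ is the graph that remains when $X$ is deleted from $G$.

The {\em repetition number} $rep(G)$ is the largest number of vertices of $G$ that share a degree (see Caro and West \cite{CW}). It is at least $2$ as soon as $G$ has two vertices, and it equals $2$ for arbitrarily large graphs. Caro, Shapira and Yuster \cite{CSY} showed that in a large graph it can be raised to any prescribed $k$ by deleting a number of vertices that depends only on $k$.

Their result holds in a weighted setting. An {\em $r$-weighted graph} is a complete graph in which each edge $uv$ carries a weight $w(u,v)\in\{0,\ldots,r\}$. The degree of $u$ is $\deg(u)=\sum_{v\ne u}w(u,v)$, and $rep(G)$ is defined as before. Ordinary graphs correspond to $r=1$.

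\begin{theorem}[Caro, Shapira and Yuster \cite{CSY}]\label{t:main}
For all positive integers $k$ and $r$ there is an integer $C$ such that every $r$-weighted graph on $n$ vertices has an induced subgraph $H$ on at least $n-C$ vertices with $rep(H)\ge\min\{k,n-C\}$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. Write $C(k,r)$ for the least possible $C$, and put $C(k)=C(k,1)$. It is shown in \cite{CSY} that $\Omega(k\log k)\le C(k)\le(8k)^k$, and Liu and Zeng \cite{LZ1} proved that $C(3)=3$. Our proof gives an explicit constant, which for $r=1$ is the weaker $2^{O(k^2)}$. Replacing one pigeonhole step by Cramer's rule more than recovers the loss.

\begin{theorem}\label{t:bound}
For every positive integer $k$ we have $C(k)\le(8\sqrt{k})^k$.
\end{theorem}

As in \cite{CSY}, we begin by finding $k$ vertices whose degrees are close and whose connecting edges all have one weight. The real task is to make these degrees equal, and this is done by the following statement.

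\begin{theorem}\label{t:tool}
Let $k\ge2$ and $r,q\ge1$ be integers, and put $t=(r+1)^k$. Let $K$ be a set of $k$ vertices in an $r$-weighted graph $G$. Suppose that all edges inside $K$ have the same weight, and that $|\deg(u)-\deg(u')|\le q$ for all $u,u'\in K$. Then the degrees of the vertices of $K$ can be made equal by deleting at most $t(2q+2rt)^{k-1}$ vertices outside $K$.
\end{theorem}

In \cite{CSY} this step is reduced to a zero-sum theorem for integer vectors, proved by a method of Alon and Berman \cite{AB}. The sequence of vectors is padded so that its sum is zero. It is then reordered by Sevast'yanov's version \cite{Sev} of the Steinitz lemma, so that all partial sums are bounded. Finally one looks for a partial sum that recurs often enough to give a zero-sum block free of padding. We know of no other proof in the literature. In particular, the unweighted form of Theorem \ref{t:tool} that Liu and Zeng \cite{LZ2} recently used to equate maximum degrees is deduced from the same zero-sum theorem.

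We keep from \cite{AB,CSY} the idea of discarding what lies between two equal partial sums. Our observation is that neither a rearrangement theorem nor padding is needed to bound those sums. A vertex can be joined to $K$ in only $t$ ways. If we delete the same fraction of the vertices of each kind, then the degrees in $K$ change linearly with that fraction, up to a bounded rounding error. They are close at the start and equal at the end, so they are close throughout. Proportional rounding is itself a familiar device; see, for example, Tijdeman \cite{Tij}.

We prove Theorem \ref{t:tool} in Section \ref{s:tool} and deduce Theorem \ref{t:main} in Section \ref{s:main}. These two sections form the whole proof. Section \ref{s:bound} is needed only for Theorem \ref{t:bound}.

\section{Proof of Theorem \ref{t:tool}}\label{s:tool}

For $u\in K$ and $Y\subseteq V(G)\setminus K$, write $w(u,Y)=\sum_{v\in Y}w(u,v)$. Call $Y$ {\em neutral} if $w(u,Y)$ is the same for all $u\in K$.

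\begin{proof}[Proof of Theorem \ref{t:tool}]
Let $X\subseteq V(G)\setminus K$ be a smallest set such that the vertices of $K$ have equal degrees in $G-X$. There is such a set, since $V(G)\setminus K$ has this property. We may assume that $X\neq\emptyset$. No nonempty $Y\subseteq X$ is neutral, as otherwise $X\setminus Y$ could replace $X$. Also, equality of the degrees in $G-X$ means that
\begin{equation}\label{e:end}
w(u,X)-w(u',X)=\deg(u)-\deg(u')\qquad(u,u'\in K).
\end{equation}

Split $X$ into at most $t$ classes, placing $v$ and $v'$ together when $w(u,v)=w(u,v')$ for all $u\in K$. Order each class arbitrarily, and let $m$ be the size of a largest class. For $j=0,\ldots,m$, let $X_j$ consist of the first $\lfloor j|P|/m\rfloor$ vertices of each class $P$. A largest class contributes exactly $j$ vertices, so
\[
X_0\subsetneq X_1\subsetneq\cdots\subsetneq X_m .
\]
Rounding down loses less than one vertex per class. Hence $0\le\frac jm\,w(u,X)-w(u,X_j)<rt$ for each $u\in K$, and by (\ref{e:end}),
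\[
|w(u,X_j)-w(u',X_j)|<q+rt\qquad(u,u'\in K).
\]

Fix $u'\in K$. The list of the $k-1$ integers $w(u,X_j)-w(u',X_j)$, for $u\in K\setminus\{u'\}$, thus has fewer than $(2q+2rt)^{k-1}$ possible values. No two indices $i<j$ give the same list, since $X_j\setminus X_i$ would then be a nonempty neutral subset of $X$. Therefore $m<(2q+2rt)^{k-1}$, and the theorem follows from $|X|\le tm$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

By Ramsey's theorem \cite{Ram}, there is a least integer $s=R_{r+1}(k)$ such that every $r$-weighted graph on $s$ vertices has $k$ vertices whose connecting edges all have the same weight.

\begin{proof}[Proof of Theorem \ref{t:main}]
The case $k=1$ is trivial, so let $k\ge2$. Put $s=R_{r+1}(k)$ and $q=2rs$, and let $C$ be the bound in Theorem \ref{t:tool}. Note that $C\ge s$. If $n<s$, then $n-C<0$ and the whole graph serves as $H$.

Suppose that $n\ge s$, and put $\ell=\lfloor n/s\rfloor$. Since $n<2s\ell$, every degree lies in $[0,q\ell)$. Cut this range into $\ell$ intervals of length $q$. One of them contains the degrees of at least $n/\ell\ge s$ vertices. Among these vertices, Ramsey's theorem gives a $k$-set $K$ whose edges all have the same weight. By Theorem \ref{t:tool}, deleting at most $C$ vertices outside $K$ makes the degrees of these $k$ vertices equal.
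\end{proof}

\section{An upper bound for $C(k)$}\label{s:bound}

Here we estimate the set $X$ of Section \ref{s:tool} more carefully. The estimate is an instance of a standard determinant bound in integer programming; see von zur Gathen and Sieveking \cite{GS} and, for zero-sum sequences, Kuhlmann, Oertel and Wengiel \cite[Sections 2 and 3]{KOW}. We prove it directly. The reciprocal weights in (\ref{e:lp}) are those of Wallacher's minimum-ratio rule in linear programming (see \cite{DKNV}).

\begin{prop}\label{p:det}
If $q\ge r$, then the bound in Theorem \ref{t:tool} can be replaced by $(t+1)\,q\,r^{k-2}k^{k/2}$.
\end{prop}

\begin{proof}
Take $X$ and $u'$ as in Section \ref{s:tool}. Let $P_1,\ldots,P_h$ be the classes of $X$, where $h\le t$, and put $m_i=|P_i|\ge1$. Let $a_i\in\mathbb{Z}^{k-1}$ have coordinates $w(u,v)-w(u',v)$ for $u\in K\setminus\{u'\}$, where $v$ is any vertex of $P_i$. Set
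\[
a_0=-\sum_{i=1}^h m_ia_i,\qquad m_0=1,\qquad N=\sum_{i=0}^h m_i=|X|+1 .
\]
The coordinates of $a_1,\ldots,a_h$ lie in $[-r,r]$, and those of $a_0$ lie in $[-q,q]$ by (\ref{e:end}).

Consider the nonnegative real solutions $y=(y_0,\ldots,y_h)$ of
\begin{equation}\label{e:lp}
\sum_{i=0}^h y_ia_i=0,\qquad \sum_{i=0}^h y_i=1,\qquad \sum_{i=0}^h\frac{y_i}{m_i}\le\frac{h+1}{N}.
\end{equation}
One solution is $y_i=m_i/N$. Choose a solution $y$ whose support $I$ is smallest. Then the vectors $(a_i,1)\in\mathbb{Z}^k$ with $i\in I$ are linearly independent. Indeed, suppose that $g\ne0$ is supported in $I$ and satisfies $\sum g_ia_i=0$ and $\sum g_i=0$. Choose its sign so that $\sum g_i/m_i\le0$. Some $g_i$ is negative, so there is a largest $\lambda>0$ for which $y+\lambda g$ is nonnegative. This vector is a solution with smaller support, a contradiction.

Consequently $(y_i)_{i\in I}$ solves a nonsingular square system formed by $|I|$ of the $k$ scalar equations in (\ref{e:lp}). Let $D\ge1$ be the absolute value of its determinant. By Cramer's rule, the numbers $c_i=Dy_i$ are nonnegative integers. To estimate $D$, divide each row coming from $\sum y_ia_i=0$ by $r$, and divide the column of $y_0$, if present, by $q/r\ge1$. All entries now lie in $[-1,1]$, so each column has Euclidean length at most $\sqrt{k}$. Hadamard's inequality bounds the absolute value of a determinant by the product of these lengths, and so
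\[
D\le r^{k-1}\cdot\frac qr\cdot k^{k/2}=q\,r^{k-2}k^{k/2}.
\]

Suppose that $N>(h+1)D$. The inequality in (\ref{e:lp}) then gives $c_i<m_i$ for every $i$, and in particular $c_0=0$. Thus $\sum_{i=1}^h c_ia_i=0$ and $\sum_{i=1}^h c_i=D>0$. Taking $c_i$ vertices from each class $P_i$ gives a nonempty neutral subset of $X$, which is impossible. Hence $|X|<N\le(t+1)D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bound}]
We may assume that $k\ge2$. With $s=R_{r+1}(k)$ and $q=2rs$, the bound of Proposition \ref{p:det} is at least $s$. Its integer part can therefore serve as $C$ in Section \ref{s:main}, which gives
\[
C(k,r)\le 2R_{r+1}(k)\,\bigl((r+1)^k+1\bigr)\,r^{k-1}k^{k/2}.
\]
For $r=1$, the Erd\H{o}s--Szekeres bound \cite{ES} states that $R_2(k)\le\binom{2k-2}{k-1}\le4^{k-1}$. Hence $C(k)\le2\cdot4^{k-1}\cdot2^{k+1}k^{k/2}=(8\sqrt{k})^k$.
\end{proof}

\end{document}
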